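# Observable spectra and a constant-roll branch of higher-dimensional uniform inflation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study uniform inflation in $D+4$ dimensions and ask which perturbations reach the cosmic microwave background (CMB). Of the tensor modes, only the graviton zero mode survives. The observed tensor tilt is therefore $n_t\simeq-D$, and the known ratio $r=8(D+2)\epsilon$ is not the observable one. Slow roll fails for every potential and every $D$ if reheating averages over the extra dimensions. It also fails if the later expansion has non-negative mean pressure and no net contraction of the radius. We then give a constant-roll solution whose zero mode alone has the observed scalar spectrum. It needs neither micron-size dimensions nor an era of negative pressure. Assuming that the radion is stabilized and the brane is reheated, we obtain a sharp condition on the radius for such histories. Present limits satisfy it for $D\le3$ and violate it for $D\ge4$.

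## 1 Introduction

Inflation [1] accounts for the homogeneity of the universe and for the fluctuations seen in the CMB. Its models are tested mainly through the spectral index $n_s$ and the tensor-scalar ratio $r$ [2].

In higher-dimensional uniform inflation [3, 4], $D$ compact dimensions grow together with the three large ones. This could explain a large extra dimension such as the dark dimension [5]. The perturbations were computed for $D=1$ in [6] and for general $D$ by Hirose [7]. Summing the Kaluza-Klein (KK) modes on the brane at the end of slow-roll inflation gives

$$n_s=1-(D+6)\epsilon_V+2\eta_V,\qquad r=8(D+2)\epsilon_V \tag{1.1}$$

for wavelengths shorter than the compactification length. From five potentials, Ref. [7] concluded that only $D=1$ is favored. At longer wavelengths $n_s\simeq1-D$. For $D=1$, the data then require a comoving radius above 1.4 Gpc [8, 9].

The closest recent work is by Anchordoqui, Antoniadis and Cunat [10, 11], who connect this epoch to the hot big bang. They find that only one or two dimensions of micron size are possible. For $D=1$ they need a post-inflationary phase with $-1/3\le w\lesssim0$, and they find $D=2$ incompatible with trans-Planckian censorship. They assume slow roll and use the ratio $r$ of Eq. (1.1).

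In this paper we obtain the following results.

1. The observed tensor spectrum is that of the zero mode. Under the assumptions behind Eq. (1.1), $r$ at $0.05\ {\rm Mpc}^{-1}$ is more than a hundred times smaller than stated there.
2. Slow roll fails for all potentials and all $D$ in two broad classes of later histories. One class is new. The other extends the constraint of [10, 11] to any $D$ and any linear reheating mechanism.
3. A bulk inflaton with $m^2=\tfrac14[(D+3)^2-(4-n_s)^2]H^2$ gives the observed tilt without the KK sum. This removes the restrictions on the radius and on $w$ quoted above, and it can satisfy trans-Planckian censorship for $D=1,2,3$.
4. The necessary condition (2.9) on the radius is also sufficient, up to equality. It selects $D\le3$.

As in [7, 10], radion stabilization and reheating are assumed and not constructed.

Several ingredients are known. The zero mode controls the tensor spectrum in brane inflation with a static bulk [12], where the massive modes are not excited. Constant roll was developed in four dimensions [13], and a mass is known to offset the red tilt caused by a falling Hubble rate [14]. Earlier work on growing flat dimensions kept the radius almost fixed while the CMB modes were generated [15].

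Section 2 describes the background, and Section 3 derives the observable spectra. Section 4 treats slow roll and constant roll, and Section 5 concludes. The appendices cover super-horizon freezing and orbifolds.

## 2 Set up

### 2.1 Background metric and Friedmann equations

We take $1\le D\le6$ and

$$ds^2=-dt^2+a^2d\vec x^{\,2}+b^2d\vec y^{\,2},\qquad y^m\sim y^m+2\pi . \tag{2.1}$$

Today $a=1$ and $b=R$, and $M_{pl}^2=(2\pi R)^DM_*^{D+2}=(2.435\times10^{18}\,{\rm GeV})^2$. During uniform inflation $b=La$, with $L$ a constant comoving radius. Our $kL$ is the quantity $b_0k$ of [7].

We normalize the canonical bulk inflaton $\phi$ and its potential with the constant volume $(2\pi R)^D$. Then

$$\frac{(D+2)(D+3)}{2}M_{pl}^2H^2=\frac{\dot\phi^2}{2}+V,\qquad \epsilon\equiv-\frac{\dot H}{H^2}=\frac{\dot\phi^2}{(D+2)M_{pl}^2H^2}. \tag{2.2}$$

A star denotes horizon exit of the pivot scale, and $s=\ln(a/a_*)$. Any smooth $\epsilon(s)>0$ defines a solution through

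$$H=H_*e^{-\int_0^s\epsilon\,ds'},\qquad \frac{d\phi}{ds}=-M_{pl}\sqrt{(D+2)\epsilon},\qquad V=\frac{D+2}{2}M_{pl}^2H^2(D+3-\epsilon). \tag{2.3}$$

Since $\phi$ is monotonic, this defines $V(\phi)$. The inflaton equation follows from Eq. (2.2).

### 2.2 Expansion after inflation

A subscript $e$ denotes the end of inflation. Let $t_f$ be the time at which the temperature is 4 MeV, roughly the lowest allowed reheating temperature [16]. After $t_f$ we assume $b=R$ and standard cosmology. With $g_*=10.75$,

$$H_f=7.13\times10^{-24}\ {\rm GeV},\qquad a_f^{-1}=2.39\times10^{10}. \tag{2.4}$$

The four-dimensional Einstein frame has $a_E=a(b/R)^{D/2}$ and $dt_E=(b/R)^{D/2}dt$. With $u=b_e/R$,

$$a_{E,e}=u^{D/2}a_e,\qquad H_{E,e}=\frac{D+2}{2}u^{-D/2}H_e . \tag{2.5}$$

We assume that $a_E$ does not decrease. As in [17], we define a mean equation of state $\bar w$ by

$$Y=\frac{a_f}{a_{E,e}}\ge1,\qquad H_{E,e}=H_f\,Y^{3(1+\bar w)/2}. \tag{2.6}$$

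These definitions give

$$L=\frac{R}{a_f}\,u^{(D+2)/2}\,Y,\qquad a_eH_e=\frac{2}{D+2}\,a_fH_f\,Y^{(1+3\bar w)/2}. \tag{2.7}$$

We call a history *standard* if $u\le1$ and $\bar w\ge0$. This includes any sequence of matter, radiation and kinetic eras, and it allows the radion to oscillate.

The CMB modes are assumed to leave the horizon during uniform inflation. We also assume that the conformal time between $t_e$ and $t_f$ is much less than $1/k$, so that they stay outside the horizon.

### 2.3 Size of extra dimensions and e-folds

We use the pivot $k_*=0.002\ {\rm Mpc}^{-1}$, for which $a_fH_f/k_*=2.34\times10^7$. As the largest observed scale we take $k_-=k_*/8$. Our CMB inputs are those of [7]:

$$n_s=0.9649,\qquad \mathcal P_\zeta(k_*)=2.35\times10^{-9},\qquad \mathcal P_h(k_*)\le\mathcal P_{\max}=2.4\times10^{-10}.$$

A mode exits at $k=aH$. The radius at that time, $b_k$, and the remaining number of e-folds, $N_k$, obey

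$$b_k=\frac{kL}{H_k}=uR\,e^{-N_k},\qquad e^{N_k}=\frac{a_eH_k}{k}. \tag{2.8}$$

Higher-dimensional Einstein gravity applies only if $b_k\ge M_*^{-1}$ [4, 10]. We impose this at $k_-$ and use $H_k\ge H_e$ and Eq. (2.7). For $u\le1$ and $\bar w\ge-1/3$, every potential must then satisfy

$$RM_*\ \ge\ \frac{2}{D+2}\,\frac{a_fH_f}{k_-}=\frac{3.7\times10^8}{D+2}. \tag{2.9}$$

Table 1 compares this with the experimental limits on $R$ collected in [7].

**Table 1.** Largest allowed radius, and the two sides of Eq. (2.9).

| $D$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| $R$ [µm] | 30 | $1.6\times10^{-4}$ | $2.6\times10^{-6}$ | $3.4\times10^{-7}$ | $2.1\times10^{-8}$ | $2.4\times10^{-9}$ |
| $RM_*$ | $2.8\times10^{19}$ | $5.6\times10^{11}$ | $3.3\times10^{8}$ | $4.7\times10^{6}$ | $1.8\times10^{5}$ | $1.9\times10^{4}$ |
| required | $1.2\times10^{8}$ | $9.4\times10^{7}$ | $7.5\times10^{7}$ | $6.2\times10^{7}$ | $5.3\times10^{7}$ | $4.7\times10^{7}$ |

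The condition fails for $D\ge4$. It still fails if we require only $M_*\ge1$ TeV, which gives $RM_*<8\times10^6$ for these $D$. Note also that $N_*\le\ln(RM_*)<45$ when $u\le1$. The cases left open in [7], which have $N_*\ge50$, therefore cannot be reached.

## 3 Cosmological perturbation in $D+4$ dimensions

### 3.1 Mode functions

We work at linear order. Let $\Omega$ be the comoving curvature perturbation of the $(D+3)$-dimensional spatial slices, and let $h_{ij}$ be the three-dimensional tensor perturbation. We expand both in $e^{i\vec k\cdot\vec x+i\vec n\cdot\vec y}$.

During inflation each mode obeys, without any slow-roll approximation [6, 7],

$$(z^2X')'+q^2z^2X=0,\qquad q^2=k^2+|\vec n|^2/L^2 , \tag{3.1}$$

where a prime denotes $d/d\tau=a\,d/dt$. Integrating the quadratic action over the torus shows that $zX$ is canonically normalized for

$$z_\Omega^2=(D+2)\,\epsilon\,M_{pl}^2a_E^2,\qquad z_h^2=\tfrac14M_{pl}^2a_E^2,\qquad a_E^2=a^{D+2}(L/R)^D . \tag{3.2}$$

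The other graviton polarizations, including the radion, have power smaller than that of $\Omega$ by a factor of order $\epsilon$. As in Eq. (1.1), we neglect their effect on the scalar spectrum.

If $z\propto(-\tau)^{1/2-\nu}$ with $\nu>0$, the Bunch-Davies mode has $|zX|=\tfrac12\sqrt{-\pi\tau}\,|H^{(1)}_\nu(-q\tau)|$. It freezes at

$$|X|^2=\left.\frac{4^{\nu-1}\Gamma(\nu)^2}{\pi q\,z^2}\right|_{-q\tau=1}. \tag{3.3}$$

We write $P(q)$ for the frozen value of $|\Omega|^2$.

Suppose that $\epsilon\ll1$ and $\epsilon\propto a^{-2\beta}$, where the constant $\beta$ need not be small. Then $\nu=\frac{D+3}{2}-\beta$ for $\Omega$, and $\nu=\frac{D+3}{2}$ for $h_{ij}$. Define

$$C(\nu)=\frac{4^\nu\Gamma(\nu)^2}{\pi^3},\qquad C_D=C\!\left(\tfrac{D+3}{2}\right).$$

Up to relative corrections $O(\epsilon)$, the zero modes have

$$\mathcal P_0(k)\equiv\frac{k^3P(k)}{2\pi^2}=\frac{C(\nu)}{8(D+2)\epsilon_k}\frac{H_k^2}{M_{pl}^2}\left(\frac{R}{b_k}\right)^D, \tag{3.4}$$

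$$\mathcal P_{h,0}(k)=C_D\frac{H_k^2}{M_{pl}^2}\left(\frac{R}{b_k}\right)^D . \tag{3.5}$$

For $D=0$ and $\beta=0$ these are the usual four-dimensional spectra.

### 3.2 Power spectrum: tensor

For arbitrary $a(t)$ and $b(t)$, and without tensor anisotropic stress, the tensor modes obey

$$(a_E^2h')'+a_E^2\left(k^2+|\vec n|^2\frac{a^2}{b^2}\right)h=0 . \tag{3.6}$$

For $\vec n=0$ this is the equation of a massless four-dimensional graviton. That mode stays frozen until $t_f$ (Appendix A) and has the standard transfer function afterwards.

The modes with $\vec n\ne0$ behave differently. After $t_f$ they have masses $|\vec n|/R\ge1/R$, so their excitations carry an energy density

$$\rho_{\rm KK}\ \ge\ \frac{M_{pl}^2}{8R^2}\sum_{\vec n\ne0}\big\langle h_{ij,\vec n}\,h^*_{ij,\vec n}\big\rangle . \tag{3.7}$$

Different $\vec n$ are uncorrelated, so this sum is the variance of the massive part of $h_{ij}$ on the brane. Since $\rho_{\rm KK}\le3M_{pl}^2H^2$,

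$$\langle h_{ij}h_{ij}\rangle_{\rm KK}\le24H^2R^2<10^{-47} \tag{3.8}$$

at redshifts below $10^4$. Here we used $H<2\times10^{-36}$ GeV and $R\le30$ µm.

The high frequency of these modes does not compensate for their small amplitude. The photon redshift is a line integral of $h'_{ij}$, and integration by parts leaves only boundary terms and three-dimensional gradients.

Equation (3.8) does not depend on the history before $t_f$. In any universe that is not overclosed, the observed spectrum is therefore

$$\mathcal P_h=\mathcal P_{h,0},\qquad n_t=-D-(D+2)\epsilon,\qquad\text{for all }kL . \tag{3.9}$$

The KK sum in [6, 7, 10] describes the brane metric at the end of inflation, but not at recombination.

### 3.3 Power spectrum: scalar

Three-dimensional gradients are negligible between $t_e$ and $t_f$. Each point $\vec x$ thus evolves as a separate universe [18], which includes the whole torus. The final curvature perturbation is a linear functional of $\Omega(\vec x,\cdot)$:

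$$\zeta(\vec x)=\langle W(\vec y)\,\Omega(\vec x,\vec y)\rangle_y,\qquad W=\sum_{\vec n}T_{\vec n}e^{-i\vec n\cdot\vec y}. \tag{3.10}$$

The brackets denote the average over the torus. The kernel $W$ encodes stabilization and reheating, and it does not depend on $k$. Hence

$$\mathcal P_\zeta(k)=\frac{k^3}{2\pi^2}\sum_{\vec n}|T_{\vec n}|^2\,P\!\left(\sqrt{k^2+|\vec n|^2/L^2}\right), \tag{3.11}$$

where the sum runs over modes that have left the horizon. Equation (1.1) corresponds to $T_{\vec n}=1$, that is, to a delta function at the brane.

The coefficient $T_0$ is generically nonzero. A uniform $\Omega$ multiplies both $a_e$ and $b_e$ by $e^\Omega$. If $\bar w$ is unaffected, Eqs. (2.5) and (2.6) give $T_0=\frac{D+2}{2}-\frac{D}{3(1+\bar w)}$.

When $P(q)$ is non-increasing, Eq. (3.11) and Parseval's identity give

$$|T_0|^2\mathcal P_0\ \le\ \mathcal P_\zeta\ \le\ \kappa\,|T_0|^2\mathcal P_0,\qquad \kappa=\frac{\sum|T_{\vec n}|^2}{|T_0|^2}=\frac{\langle W^2\rangle_y}{\langle W\rangle_y^2}. \tag{3.12}$$

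A kernel spread evenly over a fraction $f$ of the torus has $\kappa=1/f$.

The case $\kappa=1$ arises as follows. Suppose that the background stays invariant under translations of the torus up to a time $t_1$, as it does while the brane is an empty probe. Suppose also that the massive excitations have died out by $t_1$. The linear equations do not mix different $\vec n$ before $t_1$, so the data at $t_1$ depend only on $\Omega_{\vec n=0}$. Later reheating acts only on those data, and so $T_{\vec n}=0$ for $\vec n\ne0$.

### 3.4 Spectral index and tensor-scalar ratio

For slow roll with $T_{\vec n}=1$, Eqs. (3.9) and (3.11) give, at leading order,

$$r=\frac{8(D+2)\epsilon_V}{G_D(kL)},\qquad G_D(x)=\sum_{\vec n}\left(1+\frac{|\vec n|^2}{x^2}\right)^{-\frac{D+3}{2}}\ \ge\ \frac{\pi^{(D+1)/2}}{2\Gamma(\frac{D+3}{2})}\,x^D . \tag{3.13}$$

The inequality follows from the Poisson resummation in [7], all of whose terms are positive. It becomes an equality for $x\gg1$.

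Thus $r$ is suppressed by $(kL)^{-D}$ in exactly the regime where the scalar spectrum is flat. For $D=1$ and $L\ge1.4$ Gpc, we have $G_1>100$ at $k=0.05\ {\rm Mpc}^{-1}$.

For $\kappa=1$, Eqs. (3.4) and (3.5) give, for all $kL$,

$$n_s=1-D+2\beta+O(\epsilon),\qquad r=\frac{8(D+2)\,C_D}{|T_0|^2\,C(\nu)}\,\epsilon_k . \tag{3.14}$$

## 4 Examples

### 4.1 Slow-roll inflation

We treat all slow-roll potentials at once. We assume that the modes contributing to Eq. (3.11) satisfy

$$\left|\frac{d\ln(q^{D+3}P)}{d\ln q}\right|\le\delta=0.1 . \tag{4.1}$$

At leading order the left side is $|(D+6)\epsilon_V-2\eta_V|$.

**Extended kernel, any history.** For $k_1<k_2$, Eqs. (3.12) and (4.1) imply

$$\frac{\mathcal P_\zeta(k_2)}{\mathcal P_\zeta(k_1)}\le\kappa\left(\frac{k_1}{k_2}\right)^{D-\delta}. \tag{4.2}$$

Between $0.005$ and $0.2\ {\rm Mpc}^{-1}$ the measured ratio is $0.88$ [2]. Slow roll therefore requires

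$$\kappa\ \ge\ 0.88\times40^{D-0.1}, \tag{4.3}$$

which is 24 for $D=1$ and about $10^3$ for $D=2$. If reheating averages over the extra dimensions, slow roll is excluded whatever $L$, $u$ and $\bar w$ are.

This bears on the history of [10], where the inflaton zero mode heats the brane at $H\ll1/R$. A flat spectrum there needs scalar KK excitations that survive until reheating and produce a kernel obeying Eq. (4.3). We know of no derivation of such a kernel.

**Any kernel, standard history.** The bound on $H$ in [10] relies on the ratio in Eq. (1.1), so we start instead from Eq. (3.9):

$$C_D\frac{H_*^{D+2}}{M_{pl}^2}\left(\frac{R}{k_*L}\right)^D\le\mathcal P_{\max}. \tag{4.4}$$

Insert $L$ from Eq. (2.7), together with $H_*\ge H_e=\frac{2}{D+2}u^{D/2}H_fY^{3(1+\bar w)/2}$. The powers of $u$ cancel, leaving

$$Y^{[D+6+3(D+2)\bar w]/2}\le Q_D\equiv\frac{\mathcal P_{\max}}{C_D}\left(\frac{D+2}{2}\right)^{D+2}\frac{M_{pl}^2}{H_f^2}\left(\frac{k_*}{a_fH_f}\right)^D . \tag{4.5}$$

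Therefore

$$k_*L\ \le\ \frac{k_*R}{a_f}\;u^{(D+2)/2}\;Q_D^{\,2/[D+6+3(D+2)\bar w]} . \tag{4.6}$$

**Table 2.** The bound (4.6) for $u\le1$ and the radii of Table 1.

| $D$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| $\log_{10}Q_D$ | 66.89 | 59.65 | 52.41 | 45.17 | 37.94 | 30.70 |
| $\max\log_{10}k_*L$, $\bar w=0$ | −0.22 | −9.7 | −14.7 | −18.2 | −21.6 | −24.3 |
| $\max\log_{10}k_*L$, $\bar w=1/3$ | −6.0 | −14.7 | −18.9 | −21.6 | −24.3 | −26.4 |

A standard history thus has $k_*L\le0.61$ for $D=1$. For $D\ge2$ it has $k_*L<10^{-4}$, even if $R=30$ µm.

No kernel can flatten the spectrum in this regime. Take $k_1<k_2<k_3$ and split Eq. (3.11) at $k_2$ into its zero mode and the rest. Using Eq. (4.1), bound the zero mode by its value at $k_1$, and each massive term by its value at $k_3$. The ratio $q(k_3)/q(k_2)$ is largest for $|\vec n|=1$, so

$$\mathcal P_\zeta(k_2)\le\left(\frac{k_1}{k_2}\right)^{D-\delta}\mathcal P_\zeta(k_1)+\left(\frac{k_2}{k_3}\right)^3\left(\frac{1+k_3^2L^2}{1+k_2^2L^2}\right)^{\frac{D+3+\delta}{2}}\mathcal P_\zeta(k_3). \tag{4.7}$$

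Choose $(k_1,k_2,k_3)=(k_*/8,\,k_*/2,\,2k_*)$. The two coefficients are at most $0.29$ and $0.085$ for $D=1$, and at most $0.072$ and $0.016$ for $D\ge2$.

Over this range the spectrum must therefore vary by a factor above 2.6 for $D=1$, and above 11 for $D\ge2$. It cannot be nearly scale invariant. Only the corner $D=1$, $\bar w\simeq0$, $R\simeq30$ µm comes close, in agreement with [10, 11].

### 4.2 Constant-roll inflation

The zero mode in Eq. (3.4) is red because $b_k$ grows. By Eq. (3.14), this is compensated if $\epsilon$ falls at the rate

$$\beta=\frac{D+n_s-1}{2},\qquad\text{so that}\qquad \nu=\frac{4-n_s}{2}. \tag{4.8}$$

We realize this with one field, including an exit from inflation. Take

$$\epsilon(s)=\epsilon_*e^{-2\beta s}+g(s). \tag{4.9}$$

Here $g$ is smooth and non-decreasing, vanishes for $s\le12$, and brings $\epsilon$ to one at $s=N_*$. Its integral fixes $H_e/H_*$ and can be made arbitrarily small.

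For $s\le12$, Eq. (2.3) integrates to $\epsilon=\beta^2\phi^2/[(D+2)M_{pl}^2]$ and $H=\hat He^{\epsilon/2\beta}$, with $\hat H$ a constant. The potential is

$$V=\frac{D+2}{2}M_{pl}^2\hat H^2\,e^{\epsilon/\beta}\,(D+3-\epsilon)=V_0+\frac12m^2\phi^2+O(\phi^4), \tag{4.10}$$

$$\boxed{\ \frac{m^2}{\hat H^2}=\beta(D+3-\beta)=\frac{(D+3)^2-(4-n_s)^2}{4}\ } \tag{4.11}$$

This ratio is $1.70$, $3.95$ and $6.70$ for $D=1,2,3$. The inflaton does not have to be light compared with $H$.

The solution $\phi\propto a^{-\beta}$ is an attractor, since the second solution of the linearized equation decays faster, as $a^{-(D+3-\beta)}$.

Equation (4.9) gives $d\ln\epsilon/ds\ge-2\beta$ at all times. Hence

$$\frac{d\ln z_\Omega^2}{ds}\ge D+2-2\beta=3-n_s>0 .$$

By Appendix A, the exit stage changes the modes with $k\le1\ {\rm Mpc}^{-1}$ only by a relative amount of order $(500\,e^{-12})^2\simeq10^{-5}$.

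Only the zero mode contributes to $\zeta$ in either of two cases:

- $\kappa=1$.
- $b_eH_e\ll1$. Then $q/aH\ge1/bH\gg1$ for all $\vec n\ne0$ throughout inflation, so no massive mode leaves the horizon. No assumption on the shape of $W$ is needed.

In both cases Eqs. (2.8), (3.4) and (3.5) give

$$\mathcal P_\zeta(k)=\frac{|T_0|^2\,C(\nu)}{8(D+2)\epsilon_*}\,\frac{H_*^2}{M_{pl}^2}\,\frac{e^{DN_*}}{u^D}\left(\frac{k}{k_*}\right)^{n_s-1}, \tag{4.12}$$

$$\mathcal P_h(k)=C_D\,\frac{H_*^2}{M_{pl}^2}\,\frac{e^{DN_*}}{u^D}\left(\frac{k}{k_*}\right)^{-D}. \tag{4.13}$$

The scalar spectrum is a power law with the observed tilt and no break at large angles. Its amplitude fixes $\epsilon_*$. Nothing here requires $kL$ to be large.

If $u\le1$ and $RH<1$, a radius starting at $b_i\ge M_*^{-1}$ gives $a_e/a_i\le RM_*<M_*/H$. This is the trans-Planckian censorship condition in the form used in [11].

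### 4.3 Allowed number of extra dimensions

Suppose that Eq. (2.9) holds strictly, and fix any $\bar w\ge0$. Take $u=1$, and take $Y$ and $H_*/H_e$ close enough to one. Equations (2.7) and (2.8) then give $b_{k_-}>M_*^{-1}$ and $N_*>15$.

Moreover $H_*\lesssim H_f$, so $RH_*<10^{-11}$. The second case of Section 4.2 applies, and Eqs. (4.12) and (4.13) give the observed $\mathcal P_\zeta$ with $\epsilon_*\ll1$ and negligible tensors. Condition (2.9) is therefore sharp.

In summary, for standard histories:

- **No slow-roll potential gives a nearly scale-invariant spectrum, for any $D$.**
- **For $D\le3$, the potential defined by Eqs. (2.3) and (4.9) gives the observed spectrum at every allowed radius satisfying Eq. (2.9) strictly.**
- **For $D\ge4$, no potential does.**

For $D=1$ the allowed radii extend from 30 µm down to below $10^{-21}$ m.

Table 3 lists examples with $u=1$, $T_0=1$ and $H_e=0.9H_*$. The number of e-folds follows from Eqs. (2.5)–(2.8):

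$$e^{N_*}=\frac{a_fH_*}{k_*}\left(\frac{(D+2)H_e}{2H_f}\right)^{-\frac{2}{3(1+\bar w)}} . \tag{4.14}$$

**Table 3.** Constant-roll examples with the observed scalar amplitude and $n_s=0.9649$.

| $D$ | $R$ [µm] | $\bar w$ | $H_*$ [GeV] | $N_*$ | $b_{k_-}M_*$ | $\epsilon_*$ | $r(k_*)$ |
|---|---|---|---|---|---|---|---|
| 1 | 30 | 0 | $10^{5}$ | 38.4 | 76 | $3\times10^{-4}$ | 0.017 |
| 1 | 1 | 0 | $10^{-12}$ | 25.3 | $4\times10^{6}$ | $6\times10^{-44}$ | $4\times10^{-42}$ |
| 1 | 1 | 1/3 | $10^{-12}$ | 29.7 | $5\times10^{4}$ | $5\times10^{-42}$ | $3\times10^{-40}$ |
| 2 | $1.6\times10^{-4}$ | 0 | $10^{-18}$ | 20.5 | 85 | $3\times10^{-49}$ | $9\times10^{-47}$ |
| 3 | $2.6\times10^{-6}$ | 0 | $2\times10^{-23}$ | 16.8 | 2 | $1\times10^{-54}$ | $2\times10^{-51}$ |

The first row excites KK modes and so assumes $\kappa=1$. Its tensor signal is potentially observable, with $n_t\simeq-1$. The other rows have $RH_*\ll1$, at the price of a very small field displacement. The case $D=3$ is marginal, since inflation must end just before nucleosynthesis.

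## 5 Conclusion

We have followed the perturbations of uniform inflation beyond the end of inflation. The massive tensor modes cannot reach the CMB, so Eq. (3.13) replaces $r=8(D+2)\epsilon_V$ and the tensor tilt measures the number of inflating extra dimensions.

Slow roll survives only if the reheating kernel is strongly localized and the later history is non-standard. Constant roll with the mass (4.11) needs neither condition. For standard histories it works up to the bound (2.9), which no potential can evade.

These results concern the inflationary stage and its matching to a prescribed later history. We have not built the stabilizing sector, and the exit function $g$ is chosen by hand.

On the constant-roll branch the stabilizing stress and the Casimir energy must be negligible at small $b$, which is a real restriction. The stabilizing terms of [4] would have to switch on near the end of inflation. The low-scale rows of Table 3 also need the Casimir energy to cancel, for example in a supersymmetric bulk. A complete model of this kind, together with its non-Gaussianity and radion relic abundance, remains to be worked out.

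## Appendix A: Freezing outside the horizon

Let $(z^2X')'=-k^2z^2X$ on an interval $[\tau_1,\tau_1+\Delta]$ on which $z^2$ is non-decreasing. One integration gives

$$|X'(\tau)|\le|X_1'|+k^2(\tau-\tau_1)\sup|X| .$$

Integrating again, and using $\sup|X|\le|X_1|+\sup|X-X_1|$, we find for $k\Delta<1$

$$\sup|X-X_1|\le\frac{\Delta|X_1'|+\frac12k^2\Delta^2|X_1|}{1-\frac12k^2\Delta^2}. \tag{A.1}$$

For the Hankel solution with $\nu>1$, $|X_1'/X_1|\simeq k^2|\tau_1|/[2(\nu-1)]$ outside the horizon. The relative change of $X$ is therefore $O(k^2|\tau_1|\Delta+k^2\Delta^2)$.

For the tensor zero mode, $z\propto a_E$ and the interval extends to $t_f$, with $k\Delta\ll1$ by Section 2.2. For the scalar mode of Section 4.2, take $\tau_1$ at $s=12$. Then $\Delta=\int ds/(aH)\le1/(a_1H_e)$, which gives the estimate quoted there.

## Appendix B: Orbifolds

On $(S^1/\mathbb Z_2)^D$ we have $M_{pl}^2=(\pi R)^DM_*^{D+2}$. The even modes are products of $1$ and $\sqrt2\cos(n_my^m)$. At a fixed point, the weighted sum over $n_m\ge0$ equals the torus sum over all integers.

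All spectra are therefore unchanged when written in terms of $M_{pl}$ and $R$, as noted for $D=1$ in [10]. At fixed $R$, the values of $RM_*$ in Table 1 grow by $2^{D/(D+2)}<2$. The division between $D\le3$ and $D\ge4$ is unaffected.
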